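\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thrm}[prop]{Theorem}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\pl}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{The graded rings of Hermitian modular forms that are generated by Maass lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the ring of symmetric Hermitian modular forms of degree two for the imaginary-quadratic field of discriminant $-D$ is generated by Maass lifts if and only if $D\in\{3,4,7,8,11,19,43\}$. For the two new fields $\Q(\sqrt{-19})$ and $\Q(\sqrt{-43})$ we find minimal generators and Hilbert series of both the symmetric ring and the full ring.
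\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be the imaginary-quadratic field of discriminant $-D$ and let $\cO$ be its ring of integers. Hermitian modular forms of degree two are the modular forms for $\mathrm{SU}_{2,2}(\cO)$. Their graded ring is a homogeneous coordinate ring for a moduli space of abelian fourfolds with an action of $\cO$.

Generators are known for five fields. Freitag \cite{F}, Aoki \cite{A2} and Dern and Krieg \cite{DK1,DK2} treated $D=3,4,8$. Williams \cite{W1} treated $D=7,11$ and showed that Maass lifts generate the symmetric subring in both cases. A recent account of these five cases is in \cite{IW}. For several fields with $D\le24$, including $D=19$, Wang and Williams \cite{WW3} found free algebras of \emph{meromorphic} forms with prescribed poles.

In this note we determine every field to which Williams' theorem on Maass lifts extends. The symmetric ring is generated by Maass lifts exactly when
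$$D\in\{3,4,7,8,11,19,43\}.$$
It always needs at least $D+2$ generators, and these are also exactly the fields for which $D+2$ suffice (Theorem \ref{main}). For $D=19$ and $D=43$ we give minimal generators of the symmetric ring ($21$ and $45$ Maass lifts of weight at most $12$) and of the full ring ($40$ and $90$ forms of weight at most $35$). We obtain the Hilbert series, but we do not write out the ideals of relations. The proofs need no machine computation.

The idea, due to Aoki \cite{A1,A2} and developed by Wang and Williams \cite{WW1}, is to cancel the first nonzero Fourier--Jacobi coefficient of a modular form by a polynomial in lifts. For $D\ge19$ the usual bound on the $q$-order of this coefficient is too weak. We use further reflections to place it in a power of an explicit ideal in a ring of elliptic functions, and this settles $D=19$. For $D=43$ some leading coefficients are not polynomials in Jacobi forms of index one. We recover them from $2\times2$ determinants of Maass lifts whose leading terms cancel. All other fields are excluded by obstructions at the boundary.

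Section 2 fixes notation, and section 3 contains the results on Jacobi forms. Sections 4 and 5 treat $\Q(\sqrt{-19})$ and $\Q(\sqrt{-43})$. Section 6 completes the classification, and section 7 gives dimension formulas.

\section{Preliminaries}

\subsection{Hermitian modular forms}
Let $M_*$ be the ring of modular forms for $\Gamma_K=\mathrm{SU}_{2,2}(\cO)$. As in \cite{W1}, a form of weight $k$ with $F(\Omega^T)=(-1)^{k+\epsilon}F(\Omega)$ is called \emph{symmetric} if $\epsilon=0$ and \emph{skew-symmetric} if $\epsilon=1$. We call $\epsilon$ its \emph{type}. Thus $M_*=M_*^{sym}\oplus M_*^{skew}$.

Regard $\cO$ as an even lattice with norm form $N$ and dual $\cO^\#$. By \cite[Theorem 3]{KRW}, $\Gamma_K/\{\pm1\}$ is the discriminant kernel in $\mathrm{SO}^+(\cO\oplus\mathrm{II}_{2,2})$. The forms of type $\epsilon$ are therefore the modular forms with character $\det^\epsilon$ for the discriminant kernel in $\mathrm O^+(\cO\oplus\mathrm{II}_{2,2})$.

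The Fourier coefficients $c_F(\lambda)$ are indexed by semidefinite Hermitian matrices $\lambda=(a,\gamma,m)\in\Z\times\cO^\#\times\Z$, with $\det\lambda=am-N(\gamma)$. If an isometry $g$ of this lattice preserves the positive cone and acts on $\cO^\#/\cO$ by $\pm1$, then
\begin{equation}\label{inv}
c_F(g\lambda)=\det(g)^\epsilon(\pm1)^k c_F(\lambda).
\end{equation}

Write the Fourier--Jacobi expansion as $F=\sum_m\phi_ms^m$. Then $\phi_0$ lies in $R=\C[E_4,E_6]$. The least $m$ with $\phi_m\ne0$ is the \emph{order} of $F$, and this $\phi_m$ is its \emph{leading coefficient}. In each weight the order is bounded, because $M_k$ is finite-dimensional. So a subspace of $M_k^{sym}$ or $M_k^{skew}$ which realizes all leading coefficients is the whole space.

\subsection{Lifts}
The Maass lift of a Jacobi form $\phi$ of weight $k$ and index one for $\cO$ is a symmetric form $F$ with $\phi_1=\phi$ and
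\begin{equation}\label{lift}
c_F(\lambda)=\sum_{d\mid\lambda}d^{k-1}c_\phi(am/d^2,\gamma/d)\qquad(\lambda\ne0);
\end{equation}
see \cite{G1}. Lifting Jacobi Eisenstein series gives forms $\cE_4,\cE_6$ with $\phi_0=E_4,E_6$.

Let $\cJ$ be the module of Jacobi cusp forms of index one. It is the module of cusp forms for a $D$-dimensional representation of $\mathrm{SL}_2(\Z)$, so it is free of rank $D$ over $R$ \cite{CF}. Let $\cA$ be the ring generated by $\cE_4,\cE_6$ and the lifts of a homogeneous basis of $\cJ$. A product of modules will always mean the span of the products of their elements. Every nonzero homogeneous element of $\cJ^m$ is the leading coefficient of a form in $\cA$.

\subsection{Reflections}\label{refl}
For odd $D$, let $u,v$ be the coordinates for the basis $(\pm1+\sqrt{-D})/2$ of $\cO$, and put $z=u+v$ and $\kappa=(D-1)/2$. We write $\lambda=(a,\alpha,\beta,m)\in\Z^4$ for the monomial $q^ae^{\alpha u+\beta v}s^m$, absorbing $2\pi i$ into the elliptic variables. Then
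$$N(u,v)=\frac{u^2+v^2+\kappa z^2}2,\qquad \det\lambda=am-\frac{(\alpha-\beta)^2}4-\frac{(\alpha+\beta)^2}{4D}.$$
The class of $\lambda$ in $\cO^\#/\cO$ is $\alpha+\beta \bmod D$. Exchanging $u$ and $v$ multiplies a form of type $\epsilon$ by $(-1)^\epsilon$.

Call $\ell=A_1a+A_2\alpha+A_3\beta+A_4m$ a \emph{root} if $A_i\in\Z$ and $N(A_2,A_3)-A_1A_4=1$. The reflection in $\ell=0$ acts trivially on $\cO^\#/\cO$ and replaces $m$ by $m+A_1\ell$. By \eqref{inv}, \emph{every root with $A_1>0$ satisfies $\ell\ge\epsilon$ on the support of the leading coefficient}.

\section{Jacobi forms for the discriminants $-19$ and $-43$}

In this section $D=8\mu+11$ with $\mu\in\{1,4\}$, so that $\kappa=4\mu+5$.

\subsection{Elliptic functions}
Let $\sigma,\zeta,\wp$ be the Weierstrass functions of $2\pi i(\Z+\tau\Z)$, and let
$$\theta(z)=\sigma(z)e^{E_2z^2/24}=(e^{z/2}-e^{-z/2})\prod_{n\ge1}\frac{(1-q^ne^z)(1-q^ne^{-z})}{(1-q^n)^2}.$$
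The weak Jacobi forms
$$\Theta=\Delta\,\theta(u)\theta(v)\theta(z)^\kappa,\qquad \Theta'=\Delta^3\theta(u-v)\theta(z)^D$$
have weights $10-\kappa$ and $35-D$, and indices $1$ and $2$. Here \emph{weak} means holomorphic and free of negative powers of $q$. Put
$$b_1=\zeta(z)-\zeta(u)-\zeta(v),\quad b_2=\wp(z),\quad b_3=\wp'(z),\quad b_4=\wp''(z),\quad \psi=12b_2b_3^2-b_4^2 .$$
These have index zero and weights $1,2,3,4,8$.

The polynomial ring $B=\C[b_2,b_3,b_4]$ contains $R$ and has the $R$-basis $1,b_2,b_3,b_2^2,b_2b_3,\dots$. Let $\fn=(E_4,E_6)\subset R$. An element of $B$ of weight $w$ has a pole of order at most $w$ at $z=0$, with equality if and only if it is not in $\fn B$. For an ideal $\fa\subseteq B$, let $\fa\pl n$ be the $R$-module of its elements of pole order at most $n$.

Weak Jacobi forms of rank two were determined in \cite{WW2}. We need the following description of the symmetric ones.

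\begin{lem}\label{poly}
Let $P$ be a meromorphic Jacobi form of index zero, symmetric in $u,v$, such that $(\theta(u)\theta(v))^j\theta(z)^nP$ is weak. Then $P\in B[b_1]$ and $\deg_{b_1}P\le j$. If the degree is $j'$, then the coefficient of $b_1^{j'}$ lies in $B\pl{n+j'}$.
\end{lem}

\begin{proof}
If $j<0$, then for generic $z$ the function $P$ is holomorphic and elliptic in $u$ and vanishes at $u=0$. So $P=0$.

Otherwise let $Q(z)=\lim_{v\to0}\theta(v)^jP$. Then $\theta(z)^{n+j}Q$ is weak, so the Laurent coefficients of the elliptic function $Q$ lie in $R$. Subtracting multiples of the basis above shows that $Q\in B\pl{n+j}$. Since $\theta(v)b_1\to-1$, the function $P-(-b_1)^jQ$ satisfies the hypothesis with $j-1$ and a larger $n$, and we conclude by induction. For the last claim, apply the same argument with $j'$ in place of $j$.
\end{proof}

\subsection{Two degree functions}
For $n\in\{2,3\}$, substitute $q=XZ^{-n}$, $e^u=YZ$ and $e^v=Y^{-1}$. Then
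$$q^ae^{\alpha u+\beta v}=X^aY^{\alpha-\beta}Z^{\alpha-na}.$$
Weak Jacobi forms and their quotients become Laurent series in $Z^{-1}$ over $\C(X,Y)$. Write $\deg_n$ for the degree in $Z$. The Fourier series of $\wp$ gives
$$b_2=\tfrac1{12}+(1+X)Z^{-1}+\cdots\quad(n=2),\qquad b_2=\tfrac1{12}+Z^{-1}+(2+X)Z^{-2}+\cdots\quad(n=3),$$
and $\partial/\partial z$ acts on these series as $Z\partial_Z+nX\partial_X$. In both cases $b_1$ has initial term $-\frac{1+Y}{2(1-Y)}$. The other initial terms are:
$$\begin{array}{c|ccccc}
&b_3&b_4&\psi&\Theta&\Theta'\\ \hline
n=2&(X-1)Z^{-1}&(X+1)Z^{-1}&-4XZ^{-2}&X(1-Y)Z^{2\mu+1}&X^3YZ^{4\mu}\\
n=3&-Z^{-1}&Z^{-1}&4(1-X)Z^{-3}&X(1-Y)Z^{2\mu}&X^3YZ^{4\mu-3}
\end{array}$$

The \emph{standard monomials}
$$b_1^h\,b_2^g\,b_3^{d-f}b_4^f\,\psi^e,\qquad f\in\{0,1\},\quad f\le d,$$
form a basis of $B[b_1]$. They have weight $h+2g+3d+f+8e$, and $\deg_n=-(d+ne)$. Once the weight and $\deg_n$ are fixed, such a monomial is determined by $(h,e)$. Its initial coefficient is a function of $Y$ of order $h$ at $Y=-1$, times a function of $X$ of order $e$ at $X=n-2$. So the initial terms cannot cancel: \emph{for homogeneous $P$, $\deg_nP$ is the largest degree of a standard monomial occurring in $P$.}

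For integers $0<p\le p'\le5p/4$, let $\fa(p,p')\subset B$ be the ideal spanned by the homogeneous $P$ with $\deg_2P\le-p$ and $\deg_3P\le-p'$. With $\fm=(b_3,b_4)$ we have
\begin{equation}\label{fact}
\fa(p,p')=(\psi\fm^2+\fm^5)^{p'-p}\,\fm^{5p-4p'}.
\end{equation}
The table gives the inclusion $\supseteq$. Conversely, put $x=p'-p$ and $x'=5p-4p'$, and take a standard monomial with $d+2e\ge p$ and $d+3e\ge p'$. It lies in $(\psi\fm^2)^x\fm^{x'}$ if $e\ge x$, and in $(\psi\fm^2)^e\fm^{5(x-e)+x'}$ if $e\le x$.

In particular, the parameters add when these ideals are multiplied. The ideal $\psi\fm^2+\fm^5$ is generated by $\psi b_3^2,\psi b_3b_4,\psi b_4^2,b_3^5,b_3^4b_4$, which have weights between $14$ and $16$. It follows that $\fa(p,p')$ is generated in weights at most $4p$, and that for every $w\ge4p$ it contains an element of weight and pole order $w$.

\begin{lem}\label{ideal}
Let $\fa=\fa(p,p')$ and $n\ge4p+5$.

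(i) The $R$-module $\fa\pl n$ is free of rank $n$. It is generated by the elements of $\fa$ of weight at most $4p+5$ together with any elements $P_w\in\fa$ of weight and pole order $w$, one for each $4p+5<w\le n$. The weights of a basis are enumerated by
\begin{equation}\label{wts}
1+t^2+t^3+\dots+t^n-(1-t^4)(1-t^6)\Hilb(B/\fa).
\end{equation}

(ii) Suppose $\fa=\prod_i\fa_i$ and $n=\sum_in_i$, where $\fa_i=\fa(p_i,p_i')$ and $n_i\ge4p_i+5$. Then $\fa\pl n=\prod_i\fa_i\pl{n_i}$.
\end{lem}

\begin{proof}
(i) Filter $B/\fa$ by the degree in $b_3,b_4$. The quotients are sums of copies of $B/\fm=\C[b_2]$. They are generated in the weights $3d+f+8e$ with $d+2e<p$ or $d+3e<p'$, and these weights are at most $\max(4p-4,3p'-2)\le4p-3$.

Modulo $\fm$ we have $E_4=144b_2^2$ and $E_6=1728b_2^3$. By the Koszul complex, $\Tor_2^R(\C[b_2],\C)=0$, and $\Tor_1^R(\C[b_2],\C)$ lies in weights $6$ and $8$. So $\Tor_2^R(B/\fa,\C)=0$, and
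$$\ker(\fa/\fn\fa\to B/\fn B)=\Tor_1^R(B/\fa,\C)$$
lies in weights at most $4p+5$.

Choose $P_w$ for all $w>n$ as well. The graded pieces of $B/\fn B$ have dimension at most one. By Nakayama's lemma, $\fa$ is therefore generated over $R$ by its elements of weight at most $4p+5$ and all the $P_w$. Comparing pole orders shows that no $P_w$ with $w>n$ can occur in an element of $\fa\pl n$. The $P_w$ also show that $B\pl n\to B/\fa$ is onto. This gives the rank and \eqref{wts}, and freeness follows from the vanishing of $\Tor_2$.

(ii) It is enough to factor the generators in (i). For $4p+5<w\le n$, write $w=\sum w_i$ with $4p_i\le w_i\le n_i$. Take for $P_w$ a product of elements of the $\fa_i$ of weight and pole order $w_i$.

In weights at most $4p+5$, the ideal $\fa$ is spanned by products of elements $Q_i\in\fa_i$ of weight at most $4p_i$ with a monomial in $b_2,b_3,b_4$. Absorb the factors of this monomial one at a time, always into a $Q_i$ for which $\operatorname{wt}Q_i-4p_i$ is smallest. Before a factor of weight $x\le4$ is absorbed, these differences have sum at most $5-x$, so the smallest is at most $5-x$. Hence each $Q_i$ ends with weight, and therefore pole order, at most $4p_i+5$.
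\end{proof}

\subsection{Leading coefficients}
Define
$$I=\fa(1,1)=\fm\quad(D=19),\qquad I=\fa(4,5)\quad(D=43),\qquad I'=\fm^{2\mu-1}.$$

\begin{lem}\label{lead}
Let $F$ have type $\epsilon$ and order $m$, and put $m'=m-2\epsilon$. Then $m'\ge0$ and $\phi_m=\Theta'^{\,\epsilon}\Theta^{m'}P$, where $P\in B[b_1]$ satisfies $\deg_{b_1}P\le m'$ and $\deg_2P\le\epsilon-\mu m$.
\end{lem}

\begin{proof}
The root $a-m$ shows that $\phi_m/\Delta^{m+\epsilon}$ is weak. If $\epsilon=1$, it is also divisible by $\theta(u-v)$. So Lemma \ref{poly} applies to $P$ with $j=m'$ and $n=\epsilon D+\kappa m'$. The root $2a-\alpha+(\mu+1)m$ shows that $\deg_2\phi_m\le(\mu+1)m-\epsilon$. By the table, this is the stated bound on $\deg_2P$.
\end{proof}

\begin{lem}\label{jac}
(i) Every weak Jacobi form $\Theta\cdot(P_1b_1+P_0)$ with $P_0,P_1\in I$ lies in $\cJ$. Every $P_1\in I\pl{\kappa+1}$ occurs in such a form, and every $P_0\in I\pl\kappa$ occurs with $P_1=0$.

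(ii) Let $m'+\epsilon\ge1$. Every weak Jacobi form $\Theta'^{\,\epsilon}\Theta^{m'}P$ with $P\in(I'^{\,\epsilon}I^{m'})[b_1]$ lies in $(\Theta'I'\pl D)^\epsilon\cJ^{m'}$.
\end{lem}

\begin{proof}
(i) By the table, the support satisfies $a\ge1$, and also $\alpha\le2a+2$ if $D=19$, or $\alpha\le3a+3$ if $D=43$. Up to sign, a coefficient of index one depends only on $\det\lambda$ and on $\pm(\alpha+\beta)\bmod D$. So we may assume that $\alpha-\beta\in\{0,1\}$ and $0\le\alpha+\beta\le\kappa$. We must show that $D(4a-(\alpha-\beta)^2)>(\alpha+\beta)^2$. The extreme cases are
$$\begin{array}{llll}
D=19:& 76>8^2,\ 57>7^2\ \ (a=1);& 133>9^2\ \ (a\ge2);\\
D=43:& 172>12^2,\ 129>11^2\ \ (a=1);& 344>18^2,\ 301>17^2\ \ (a=2);& 473>21^2\ \ (a\ge3).
\end{array}$$

The function $\Theta\cdot(P_1b_1+P_0)$ is weak as soon as $P_1b_1+P_0=O(z^{-\kappa})$. For fixed $u$ we have $b_1=z^{-1}+O(z)$. Given $P_1\in I\pl{\kappa+1}$, the terms of order $\kappa+2$ and $\kappa+1$ in $P_1/z$ can be cancelled by $R$-multiples of elements of $I$ with those weights and pole orders.

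(ii) Let $j=\deg_{b_1}P\le m'$. By Lemmas \ref{poly} and \ref{ideal}, the coefficient of $b_1^j$ lies in
$$(I'^{\,\epsilon}I^{m'})\pl{\epsilon D+\kappa m'+j}=(I'\pl D)^\epsilon\,(I\pl{\kappa+1})^j\,(I\pl\kappa)^{m'-j}.$$
By (i), we can lower $j$ by subtracting an element of $(\Theta'I'\pl D)^\epsilon\cJ^{m'}$. Now use induction on $j$.
\end{proof}

\subsection{Pullbacks of the Borcherds form}
We construct skew-symmetric forms as higher pullbacks (compare \cite{W2}) of Borcherds' form $\Phi_{12}$ \cite{B}. This form has weight $12$ and character $\det$ for $\mathrm O^+(\mathrm{II}_{26,2})$.

Realize the Niemeier lattice of type $24A_1$ as the set of $(n_0,\dots,n_{23})\in\Z^{24}$ which reduce modulo $2$ to a word of the Golay code, with quadratic form $\frac14\sum n_i^2$. Number the coordinates so that $\{16,\dots,23\}$ is an octad. Let $\vartheta$ be the Jacobi theta series of this lattice. Gritsenko \cite[Theorem 1.2, Corollary 3.2, \S3.2]{G2} showed that at the corresponding cusp
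\begin{equation}\label{phi12}
\Phi_{12}=\pm\Delta^3\prod_{i=0}^{23}\theta(z_i)\cdot\Big(s^2-\frac{\vartheta}{\Delta}s^3+\cdots\Big).
\end{equation}

Embed $\cO$ isometrically by
$$(u,v)\mapsto(u-v,\ \underbrace{z,\dots,z}_{15},\ \underbrace{2z,\dots,2z}_{2\mu-1},\ \underbrace{0,\dots,0}_{9-2\mu}).$$
Consider the vectors $\mathbf w=(0,w_1,\dots,w_{15},w'_1,\dots,w'_{2\mu-1},y,\dots,y)$ with
$$\sum w_i+2\sum w_i'=0,\qquad (9-2\mu)y^2=-S,\qquad S:=\sum w_i^2+\sum w_i'^2 .$$
They are isotropic and orthogonal to $\cO$. Let $g$ lie in the discriminant kernel, extended by the identity on $\cO^\perp$. Then $g$ has the same automorphy factor $j(g,\Omega)$ at $\Omega+\mathbf w$ as at $\Omega$, and it maps $\Omega+\mathbf w$ to $g\Omega+\mathbf w/j(g,\Omega)$. So the Taylor term of degree $\delta$ in $\Phi_{12}(\Omega+\mathbf w)$ is a skew-symmetric form of weight $12+\delta$.

Let $\tilde\sigma$ be the Taylor series of $\sigma$ with $E_4,E_6$ replaced by $\cE_4,\cE_6$. Since $\Phi_{12}$ is odd in each $z_i$, the quotient
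$$\Psi=\Phi_{12}(\Omega+\mathbf w)/\tilde\sigma(y)^{9-2\mu}$$
is a formal power series on the hyperplane $\sum w_i+2\sum w_i'=0$. Its coefficients of degree $\delta$ lie in $M^{skew}_{21-2\mu+\delta}$. The factors involving $E_2$ in \eqref{phi12} cancel by the conditions on $\mathbf w$, and $\theta(2z)=-b_3\theta(z)^4$. Therefore
\begin{equation}\label{psi}
\Psi=\pm\Theta'\,b_3^{2\mu-1}\,G\,s^2+O(s^3),\qquad G=\prod_i\frac{\sigma(z+w_i)}{\sigma(z)}\prod_i\frac{\sigma(2z+w_i')}{\sigma(2z)} .
\end{equation}

\begin{lem}\label{skew}
For every homogeneous $P\in I'\pl D$ there is a skew-symmetric form $\Theta'Ps^2+O(s^3)$.
\end{lem}

\begin{proof}
By Lemma \ref{lead}, the $P$ which occur span an $R$-submodule of $I'\pl D$. We show that it contains the generators of Lemma \ref{ideal}(i). With $\pi_j=\sum w_i^j$ we have
$$G=\exp\Big(-\sum_{j\ge2}\wp^{(j-2)}(z)\frac{\pi_j}{j!}\Big)\prod_i\Big(e^{-2\zeta(z)w_i'}\frac{\sigma(2z+w_i')}{\sigma(2z)}\Big).$$
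The $i$th factor of the product is $1+\xi w_i'+\cdots$, where $\xi=\zeta(2z)-2\zeta(z)=b_4/(2b_3)$.

The functions $\pi_2,\dots,\pi_{15}$ and the $w_i'$ are algebraically independent on the hyperplane. In degrees at most $15$ we may therefore extract the coefficient of $\pi_2^{x_2}\pi_3^{x_3}\pi_4^{x_4}w_1'\cdots w_i'$, where $0\le i\le2\mu-1$. It is a nonzero multiple of $b_2^{x_2}b_3^{x_3}b_4^{x_4}\xi^i$. By \eqref{psi} this gives all of $I'$ in weights up to $3(2\mu-1)+15$, which exceeds $4(2\mu-1)+5$.

Now let $2\le\delta\le2\mu+14$. The coefficient of $z^{-\delta}$ in the degree $\delta$ part of $G$ is the $\delta$th elementary symmetric function of the $w_i$ and $w_i'/2$. It is nonzero at any point of the hyperplane with exactly $\delta$ nonzero coordinates. This gives an element $P$ of weight and pole order $3(2\mu-1)+\delta$, and these weights run up to $D$.
\end{proof}

Fix skew-symmetric forms $H_1,\dots,H_D$ which correspond in this way to a homogeneous basis of $I'\pl D$.

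\section{Hermitian modular forms for $\Q(\sqrt{-19})$}

In lists of weights, exponents denote multiplicities.

\begin{thrm}\label{t19}
For $D=19$, the ring $M_*^{sym}$ is generated by $\cE_4,\cE_6$ and the Maass lifts of any homogeneous $R$-basis of $\cJ$. These $19$ lifts have weights $4,5^2,6^2,7^3,8^3,9^3,10^3,11,12$.
\end{thrm}

\begin{proof}
Leading coefficients of index zero are realized by polynomials in $\cE_4,\cE_6$. By Lemma \ref{lead}, a leading coefficient of index $m\ge1$ is $\Theta^mP$ with $P\in I^m[b_1]$. It lies in $\cJ^m$ by Lemma \ref{jac}. Hence $M_*^{sym}=\cA$.

The case $m=1$, together with Lemma \ref{jac}(i), gives an exact sequence
\begin{equation}\label{seq}
0\to\Theta\, I\pl\kappa\to\cJ\to\Theta\, b_1I\pl{\kappa+1}\to0 .
\end{equation}
The weights follow from this and \eqref{wts}.
\end{proof}

These generators are minimal by Theorem \ref{main} below.

\begin{prop}\label{p19}
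For $D=19$, the $M_*^{sym}$-module $M_*^{skew}$ is minimally generated by $H_1,\dots,H_{19}$. Their weights are $19,20,21,22^2,23,24^2,25,26,\dots,35$.
\end{prop}

\begin{proof}
By Lemma \ref{lead}, a leading coefficient is $\Theta'\Theta^{m'}P$ with $P\in(I'I^{m'})[b_1]$. It is realized in $\sum\cA H_i$ by Lemma \ref{jac}. The generators are minimal because $\phi_2$ maps them to a basis of the quotient module $\Theta'I'\pl D$. The weights follow from \eqref{wts}.
\end{proof}

The form of weight $19$ appears as a Borcherds product in \cite{WW3}.

\section{Hermitian modular forms for $\Q(\sqrt{-43})$}

For $D=43$, Lemma \ref{jac} requires a bound on $\deg_3P$ as well, and this bound can fail. To measure the failure we use the coordinates
$$\nu=3a-\alpha+4m,\qquad i=a-m,\qquad j=\alpha-\beta,\qquad r=m-\nu$$
on $\Z^4$. The linear forms $i$, $\nu-i=2a-\alpha+5m$ and $\nu-j=3a-2\alpha+\beta+4m$ are roots. Exchanging $\alpha$ and $\beta$ sends $(\nu,i,j,r)$ to $(\nu+j,i,-j,r-j)$.

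The form $\nu$ is the inner product with $\lambda_0=(4,22,21,3)$, which has determinant $1$. So $\nu\ge1$ on every nonzero semidefinite $\lambda$. The isometry
$$\iota(\lambda)=\nu(\lambda)\lambda_0-\lambda,\qquad (\nu,i,j,r)\mapsto(\nu,\nu-i,\nu-j,\nu-r),$$
has determinant $-1$, preserves the positive cone and acts on $\cO^\#/\cO$ by $-1$. By \eqref{inv},
\begin{equation}\label{iota}
c_F(\iota\lambda)=(-1)^{k+\epsilon}c_F(\lambda).
\end{equation}

Let $F$ have order $m$. Its \emph{excess} is the largest value of $r$ on the support of $\phi_m$, that is, $\deg_3\phi_m-3m$. Its \emph{top} is the polynomial $\sum c_F(\lambda)X^iY^j$, summed over the $\lambda$ in this support at which $r$ is largest. Under multiplication, orders and excesses add and tops multiply. In the notation of Lemma \ref{lead}, the excess is $5m-3\epsilon+\deg_3P$. Thus by \eqref{fact},
\begin{equation}\label{small}
\text{excess}\le0\quad\Longrightarrow\quad P\in(I'^{\,\epsilon}I^{m'})[b_1].
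\end{equation}

The polynomials of degree at most $n$ in each of $X,Y$ have the basis
$$T^{n}_{l,l'}=(1-X)^l(1+X)^{n-l}(1-Y)^{l'}(1+Y)^{n-l'},\qquad 0\le l,l'\le n .$$

\begin{lem}\label{top}
Let $F$ have weight $k$, type $\epsilon$, order $m$ and excess $r\ge1$, and put $\nu=m-r$. Then $\nu\ge2r$. The top of $F$ is a linear combination of those $(XY)^\epsilon T^{\nu-2\epsilon}_{l,l'}$ for which
$$\delta=k+l+l'-5\nu-2r-3\epsilon$$
is nonnegative, and is even if $\nu=2r$.
\end{lem}

\begin{proof}
Let $\lambda$ contribute to the top. The three roots above give $\epsilon\le i\le\nu-\epsilon$ and $j\le\nu-\epsilon$. Exchanging $\alpha$ and $\beta$ gives $j\ge\epsilon$, since $r$ is maximal. So the top is a combination of the $(XY)^\epsilon T^{\nu-2\epsilon}_{l,l'}$.

The vector $\iota\lambda$ is in the support of $F$ and has index $2\nu-r$. Hence $2\nu-r\ge m$, which means $\nu\ge2r$. If $\nu=2r$, then $\iota$ acts on the top and multiplies $(XY)^\epsilon T^{\nu-2\epsilon}_{l,l'}$ by $(-1)^{l+l'}$. So \eqref{iota} gives the parity condition.

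The polynomial $P$ of Lemma \ref{lead} has weight $k+11m-14\epsilon$. A standard monomial of $P$ which contributes to the top has $d+3e=5m-3\epsilon-r$. By the table, its contribution is divisible by $(1-X)^e(1-Y)^{m'-h}$. Its weight is at least $h+3d+8e$, and this inequality rearranges to
$$e+(m'-h)\ge5\nu+2r+3\epsilon-k .$$
So the top vanishes at $(1,1)$ to at least this order. The lowest term of $T^n_{l,l'}$ there is a nonzero multiple of $(1-X)^l(1-Y)^{l'}$. Therefore $\delta\ge0$ for every basis element that occurs.
\end{proof}

The next lemma provides the factors from which all these symmetric tops can be built.

\begin{lem}\label{constr}
Let $\delta\ge0$. The ring $\cA$ contains:

(a) for $0\le l,l'\le1$, a form of weight $5-l-l'+\delta$, order $1$, excess $0$ and top $T^1_{l,l'}$;

(b) for $0\le l,l'\le2$ and even $\delta$, a form of weight $12-l-l'+\delta$, order $3$, excess $1$ and top $T^2_{l,l'}$.
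\end{lem}

\begin{proof}
We can multiply by powers of $\cE_4$, so we may assume that $\delta\le3$.

(a) Consider the following elements of $\psi\fm+\fm^4$:
$$b_3\psi,\quad b_4\psi\qquad(l=1);\qquad\qquad 8b_3^4-b_4\psi,\quad 8b_3^3b_4-12b_2b_3\psi\qquad(l=0).$$
They have weights $12-l$ and $13-l$. For $n=3$ their initial terms are $\pm4(1+(-1)^lX)Z^{-4}$. Let $Q$ be one of them times $b_1^{1-l'}b_2^g$, where $g\in\{0,1\}$.

Both $b_3Q$ and $b_4Q$ lie in $I[b_1]$. Their weights, and hence their pole orders along $z=0$, are at most $20<\kappa$. By Lemma \ref{jac}(i) there are $F,F^+\in\cA$ with leading coefficients $\Theta b_3Q$ and $-\Theta b_4Q$. After scaling $Q$, both have excess $0$ and top $T^1_{l,l'}$. For given $l,l'$, the four choices of $Q$ give $F$ the weights $5-l-l'+\delta$ with $\delta=0,1,2,3$. The weight of $F^+$ is one larger.

(b) Record the coefficients with a given value of $\nu$ as $\sum c(\lambda)X^iY^jW^r$. On the supports of $F$ and $F^+$ we have $m\ge1$. So $\nu=1$ implies $r\ge0$, and also $r\le1$ by \eqref{iota}. The terms with $r=0$ form the top, and \eqref{iota} determines those with $r=1$. Hence the parts of $F$ and $F^+$ with $\nu=1$ are
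$$T^1_{l,l'}\,(1-(-1)^\delta W)\qquad\text{and}\qquad T^1_{l,l'}\,(1+(-1)^\delta W).$$

Take two such pairs, with tops $T_1,T_2$ and parameters $\delta_1\in\{0,2\}$ and $\delta_2=1$. Consider
$$F_1^+F_2-F_1F_2^+ .$$
Its coefficient of $s^2$ cancels. It is supported on $\nu\ge2$, and its part with $\nu=2$ is
$$T_1T_2\big((1+W)^2-(1-W)^2\big)=4W\,T_1T_2 .$$
So it has order $3$, excess $1$ and top $4T_1T_2$. Every $T^2_{l,l'}$ is a product $T_1T_2$, and the weight is then $12-l-l'+\delta_1$.
\end{proof}

\begin{thrm}\label{t43}
For $D=43$, the ring $M_*^{sym}$ is generated by $\cE_4,\cE_6$ and the Maass lifts of any homogeneous $R$-basis of $\cJ$. These $43$ lifts have weights $3,4^3,5^5,6^6,7^7,8^7,9^6,10^5,11^2,12$.
\end{thrm}

\begin{proof}
Let $F$ be symmetric of weight $k$, order $m\ge1$ and excess $r$. Suppose that $r\ge1$, and let $T^\nu_{l,l'}$ be one of the polynomials allowed by Lemma \ref{top}. It is the top of a product of $r$ forms from Lemma \ref{constr}(b) and $\nu-2r$ forms from Lemma \ref{constr}(a). This product has order $m$ and excess $r$. Its weight is $5\nu+2r-l-l'$ plus the sum of the parameters $\delta$ of the factors. By Lemma \ref{top}, we can choose these parameters so that the weight is $k$.

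Subtracting a combination of such products either kills $\phi_m$ or lowers the excess. After finitely many steps, $\phi_m=0$ or the excess is at most zero. Then $\phi_m\in\cJ^m$ by \eqref{small} and Lemma \ref{jac}. So $\cA$ realizes all leading coefficients, and $M_*^{sym}=\cA$.

By Lemma \ref{top}, forms of order one have excess at most zero. So \eqref{seq} holds here as well, and the weights follow from \eqref{wts}.
\end{proof}

For example, Lemma \ref{constr}(b) gives a form of weight $8$ and order $3$. Its leading coefficient is not in $\cJ^3$, since $\cJ^3$ begins in weight $9$.

\begin{prop}\label{p43}
For $D=43$, the $M_*^{sym}$-module $M_*^{skew}$ is minimally generated by $H_1,\dots,H_{43}$ and two forms $h_{15},h_{17}$ of weights $15,17$. The $H_i$ have weights
$$13,14,15^2,16^3,17^3,18^4,19^4,20^4,21^3,22^3,23^2,24^2,25,26,\dots,35.$$
\end{prop}

\begin{proof}
Skew-symmetric forms are supported on $\nu\ge2$. Indeed, let $\lambda$ be in the support with $\nu$ minimal. Exchanging $\alpha$ and $\beta$ shows that $j\ge1$, and the same argument for $\iota\lambda$ gives $\nu-j\ge1$.

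We next compute the coefficient of $\Psi$ at $\lambda_0$, which has $(\nu,i,j,r)=(2,1,1,1)$. The term of $q^{-1}\vartheta$ indexed by $(n_0,\dots,n_{23})$ has
$$\deg_3=3+\frac14\Big(\sum_{i\le15}(2n_i-3n_i^2)+\sum_{16\le i\le22}(4n_i-3n_i^2)-3n_{23}^2\Big).$$
In the bracket, an even $n_i$ contributes at most $0$. An odd $n_i$ contributes at most $-1$, $1$ and $-3$ in the three ranges. So if the degree exceeds $3$, then the underlying Golay word has more than half of its elements in the octad $\{16,\dots,23\}$. It is then at distance less than $8$ from this octad, and hence equal to it. It follows that the largest degree is $4$, and that it is attained only at $(0^{16},1^7,\pm1)$.

Thus at $\Omega+\mathbf w$, the initial terms of $\vartheta/\Delta$ and $\Delta^3\prod\theta(z_i)$ are
$$2\cosh(y/2)\,e^{\sum w_i'/2}\,XZ^4\qquad\text{and}\qquad 2\sinh(y/2)\,e^{-\sum w_i'/2}\,X^3YZ^6 .$$
By \eqref{phi12}, the coefficient of $\Phi_{12}(\Omega+\mathbf w)$ at $\lambda_0$ is $\pm2\sinh y$. On the part with $\nu=2$, division by $\tilde\sigma(y)$ is division by its constant Fourier coefficient $2\sinh(y/2)e^{-y^2/24}$. Therefore
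$$c_\Psi(\lambda_0)=\pm2\cosh(y/2)\,e^{y^2/24},\qquad y^2=-S .$$
This is a power series in $S$ with no vanishing coefficient.

Write $\partial_i,\partial_i'$ for the derivatives in $w_i,w_i'$. The operator
$$\mathcal D=2(\partial_1'-2\partial_1)(\partial_2'-2\partial_2)+(\partial_1'-\partial_2')^2+2(\partial_1-\partial_2)^2$$
involves only directions tangent to our hyperplane. Put
$$h_{15}=(\mathcal D\Psi)(0),\qquad h_{17}=\big(\mathcal D(\partial_3-\partial_4)^2\Psi\big)(0).$$
The duplication formula gives $(\mathcal DG)(0)=2\xi^2-2\wp(2z)-4\wp(z)=0$. Since $G$ is a product of functions of one variable each, $\mathcal D(\partial_3-\partial_4)^2G$ also vanishes at $0$. By \eqref{psi}, both forms have $\phi_2=0$. On the other hand $\mathcal DS=12$ and $\mathcal D(\partial_3-\partial_4)^2S^2=96$, so their coefficients at $\lambda_0$ are nonzero. Hence both have order $3$, excess $1$ and top proportional to $XY$.

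Now argue as in Theorem \ref{t43}. Each top allowed by Lemma \ref{top} for $\epsilon=1$ is realized in the correct weight by a product of $h_{15}$ or $h_{17}$, a power of $\cE_4$, $r-1$ forms from Lemma \ref{constr}(b) and $\nu-2r$ forms from Lemma \ref{constr}(a). Once the excess is at most zero, \eqref{small} and Lemma \ref{jac} apply.

The $H_i$ are needed for the same reason as in Proposition \ref{p19}, and \eqref{wts} gives their weights. Suppose $h_{15}$ or $h_{17}$ were a combination of the other generators. There are no symmetric forms of weight $2$, so it would equal $\sum F_iH_i$. Comparing coefficients of $s^2$ shows that every $F_i$ has $\phi_0=0$. The sum is then supported on $\nu\ge3$, which is a contradiction.
\end{proof}

\section{The remaining fields}

\begin{thrm}\label{main}
For every imaginary-quadratic field, the ring $M_*^{sym}$ needs at least $D+2$ homogeneous generators. The following are equivalent:

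(i) $M_*^{sym}$ is generated by Maass lifts;

(ii) $M_*^{sym}$ is generated by $D+2$ homogeneous elements;

(iii) $D\in\{3,4,7,8,11,19,43\}$.
\end{thrm}

\begin{proof}
An element of $\cO^\#$ has integral trace, so it lies in $\cO$ if its norm is integral. Thus $\cO^\#/\cO$ has no nonzero isotropic class. If $\phi_0=0$, then the root $a-m$ shows that $\phi_1$ has no constant term, and so $\phi_1\in\cJ$. The quotient of $M_*^{sym}$ by the forms of order at least two is therefore $R\oplus\cJ$, with $\cJ^2=0$.

This quotient needs exactly $D+2$ generators, and the generators of $\cA$ map to such a system. This proves the lower bound. With Nakayama's lemma it also proves (ii)$\Rightarrow$(i).

\emph{(iii)$\Rightarrow$(ii).} For $D=3$ this is in \cite{DK1}, for $D=7,11$ it is in \cite{W1}, and for $D=19,43$ it follows from Theorems \ref{t19} and \ref{t43}.

The rings for $D=4,8$ are studied in \cite{F,DK1,DK2}. Conventions on symmetry vary, so we give a short direct argument. Choose coordinates with $N=x^2+\frac D4z^2$. For a leading coefficient $\phi_m$, the form $\phi_m/\Delta^m$ is weak and even in $x$. If $D=4$, it is also even in $z$. Restricting repeatedly to $x=0$ as in Lemma \ref{poly} gives
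$$\phi_m=\big(\Delta\,\theta(x)^2\theta(z)^{D/2}\big)^m\sum_{j=0}^m\wp(x)^jP_j(z),\qquad P_j\in B\pl{mD/2}.$$
Now $B\pl{4m}=(B\pl4)^m$, and the even part of $B\pl{2m}$ is $(B\pl2)^m$. So $\phi_m$ is a sum of products of $m$ forms, each of which is $\Delta$ times a weak Jacobi form of index one. These are cusp forms, because every class of $\cO^\#/\cO$ contains a vector of norm less than $1$. Hence $M_*^{sym}=\cA$.

\emph{(i)$\Rightarrow$(iii).} The variety $\mathcal X=\operatorname{Proj}M_*^{sym}$ is the Baily--Borel compactification \cite{BB}. It has a single zero-dimensional cusp, as $\cO^\#/\cO$ is anisotropic. Each boundary curve comes from a primitive semidefinite $\lambda$ with $\det\lambda=0$, and $F$ restricts to it as $\sum_nc_F(n\lambda)q^n$. For a Maass lift this series is independent of $\lambda$, by \eqref{lift}. So a polynomial in Maass lifts which vanishes on one boundary curve vanishes on all of them. Under (i), there can be only one boundary curve.

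The boundary curves correspond to isotropic lines $L\subset K^4$, up to $\Gamma_K$ and conjugation. The ideal class of $L\cap\cO^4$, up to inversion, is an invariant of the curve, and every class occurs. Hence $K$ has class number one. By the Baker--Heegner--Stark theorem, it remains to exclude $D=67$ and $D=163$.

Put $\alpha=16$ and $\alpha=25$ in these two cases. In the coordinates of section \ref{refl}, let
$$\lambda=(4,\alpha,\alpha-1,1),\qquad\lambda'=(2,\alpha,\alpha-1,2).$$
Both vectors are primitive of determinant $11/D$. By \eqref{lift}, the functional $\partial F=c_F(\lambda)-c_F(\lambda')$ vanishes on all Maass lifts.

Neither vector is a sum of two nonzero semidefinite vectors. Indeed, removing a summand with $a=0$ or $m=0$ would lower the determinant by at least $1$. The only other possibility is a splitting of $\lambda'$ into two vectors with $a=m=1$. The two middle coordinates of one of them would have odd difference. Semidefiniteness would then give $2\alpha-1\le(2+\sqrt3)\sqrt D$, which is false in both cases. Therefore
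$$\partial(F_1F_2)=c_{F_1}(0)\,\partial F_2+c_{F_2}(0)\,\partial F_1$$
for all Fourier series with semidefinite support.

Under (i), $\partial$ thus vanishes on $M_*^{sym}$. It also defines a tangent vector to $\mathcal X$ at the zero-dimensional cusp. The cotangent space there is spanned by quotients of modular forms whose denominators do not vanish at the cusp. So $\partial$ vanishes on every holomorphic germ at the cusp.

One such germ is the sum of the monomials in the orbit of $\lambda$ under $\mathrm{GL}_2(\cO)$ and transposition. So $\lambda'$ must lie in this orbit. The Hermitian form $\lambda$ represents $1$, and hence so does $\lambda'$:
$$2\,|x-y\gamma/2|^2+\frac{11}{2D}|y|^2=1\quad\text{for some }x,y\in\cO,\qquad\gamma=\frac12+\frac{2\alpha-1}{2D}\sqrt{-D}.$$
Then $|y|^2\le2D/11<D/4$. So $y\in\Z$, with $|y|\le3$ if $D=67$ and $|y|\le5$ if $D=163$. If $x\in\Z$, the left side is $2x^2-xy+2y^2$, which is never $1$. If $x\notin\Z$, then
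$$|\operatorname{Im}(x-y\gamma/2)|\ge\frac{2D-(2\alpha-1)|y|}{4\sqrt D}>1 .$$
This contradiction completes the proof.
\end{proof}

\section{Dimension formulas}

Sections 3 to 5 describe the spaces of leading coefficients exactly, so they also give the Hilbert series for $D=19$ and $D=43$. Write $[n_1,n_2,\dots]=\prod_i(1-t^{n_i})$. By Lemmas \ref{jac} and \ref{skew}, the leading coefficients with $P\in(I'^{\,\epsilon}I^{m'})[b_1]$ contribute
$$\sum_{m'\ge0}\sum_{j=0}^{m'}t^{\epsilon(35-D)+(10-\kappa)m'+j}\,\Hilb\big((I'^{\,\epsilon}I^{m'})\pl{\epsilon D+\kappa m'+j}\big).$$
The term with $\epsilon=m'=0$ is $1/[4,6]$. In the other terms $\Hilb\fa\pl n=\Hilb\fa-t^{n+1}/[1,4,6]$, and $\Hilb\fa$ counts standard monomials. For $D=43$, the tops in Lemma \ref{top} contribute in addition
$$U_\epsilon=\sum_{r\ge1}\Big(\frac{t^{8r+7\epsilon}(1-t^{2r-2\epsilon+1})^2}{[1,1,2]}+\sum_{\nu>2r}\frac{t^{3\nu+2r+7\epsilon}(1-t^{\nu-2\epsilon+1})^2}{[1,1,1]}\Big).$$

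Summing the geometric series, we find for $D=19$
\begin{align*}
\Hilb M_*^{sym}&=\frac{1+t^5-t^8-t^9}{[2,3,4,4,5,6]}+\frac t{[4,6]}-\frac t{[1,4,6,10,12]},\\
\Hilb M_*^{skew}&=\frac{t^{19}+t^{20}+t^{24}}{[2,3,4,5,6]}-\frac{t^{36}}{[1,4,6,10,12]}.
\end{align*}
For $D=43$, put $V=(1+t^3+t^4+t^5+t^6+t^7+t^8)/[1,3,4,5,6]$. Then
\begin{align*}
\Hilb M_*^{sym}&=U_0+V+\frac{t^4+t^5-t}{[2,3,4,5,6]}+\frac t{[4,6]}-\frac t{[1,4,6,10,12]},\\
\Hilb M_*^{skew}&=U_1+t^{13}V+\frac{t^{15}(1+t+t^2+t^3-t^6-t^7-t^8)}{[2,3,4,5,6]}-\frac{t^{36}}{[1,4,6,10,12]}.
\end{align*}

As a check, these series give $\dim M_k\sim66k^4/207360$ and $\dim M_k\sim498k^4/207360$. This agrees with the volume formula in \cite{IW}, since $66$ and $498$ are the Bernoulli numbers $B_{3,\chi_K}$ of the two fields. The table lists the dimensions in weights up to $12$, where all forms are symmetric.

$$\begin{array}{ll|cccccccccccc}
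&k&1&2&3&4&5&6&7&8&9&10&11&12\\ \hline
D=19&\dim M_k&0&0&0&2&2&3&3&6&7&11&11&17\\
&\dim\mathrm{Maass}_k&0&0&0&2&2&3&3&5&5&7&6&8\\ \hline
D=43&\dim M_k&0&0&1&4&5&8&11&19&26&38&47&66\\
&\dim\mathrm{Maass}_k&0&0&1&4&5&7&8&11&12&15&15&18
\end{array}$$

\end{document}
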